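\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rmd}{{\mathrm d}}
\newcommand{\rme}{{\mathrm e}}
\newcommand{\rmi}{{\mathrm i}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Ord}{{\mathrm O}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cL}{{\mathcal L}}
\renewcommand{\vec}[1]{{\mathbf{#1}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\sgn}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Finite formul\ae\ and algebraic independence for derivative moments from the CUE}
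\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study joint moments of the characteristic polynomial of a random unitary matrix and its derivative. We show that all moments of total degree $2k$ with odd powers reduce to just $k$ one-dimensional integrals, both at finite matrix size and in the limit. The same integrals evaluate the corresponding signed moments of all higher derivatives. The reduction is best possible: after multiplication by $\pi$, the limiting moments for all $k$ together are algebraically independent. More generally, we determine all algebraic relations between the suitably normalised limiting moments of even total degree with rational powers.
\end{abstract}

\section{Introduction}

Since the work of Keating and Snaith \cite{KS}, random unitary matrices have supplied the conjectured leading constants in many mean values of the Riemann zeta function. For even powers of the zeta function and its derivatives, the random matrix factor is a rational number. Odd powers lead to less familiar constants, and these are the subject of this paper.

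Let $U$ be drawn from the circular unitary ensemble (CUE), that is, from ${\mathrm U}(N)$ with Haar probability measure, and let $\E$ denote expectation. If the eigenvalues of $U$ are $\rme^{\rmi\theta_1},\ldots,\rme^{\rmi\theta_N}$, the real form of its characteristic polynomial is
\begin{equation}\label{eq:V}
V(\theta)=\prod_{n=1}^N \rmi\,\rme^{\rmi(\theta-\theta_n)/2}\bigl(1-\rme^{\rmi(\theta_n-\theta)}\bigr)
=\prod_{n=1}^N 2\sin\frac{\theta_n-\theta}{2}.
\end{equation}
For $-\frac12<h<k+\frac12$ we write
\begin{equation}
\tilde F_N(h,k)=\E\bigl[|V(0)|^{2k-2h}|V'(0)|^{2h}\bigr],\qquad
\tilde F(h,k)=\lim_{N\to\infty}\frac{\tilde F_N(h,k)}{N^{k^2+2h}}.
\end{equation}
Hughes \cite{Hug} conjectured that $\tilde F(h,k)$, multiplied by an Euler product, is the leading coefficient of the corresponding moment of Hardy's function.

Dehaye \cite{Deh} evaluated these moments for integer $h$. Winn \cite{Winn} treated half-integer $h$ and integer $k$, obtaining a sum over partitions which becomes an infinite series in the limit. For $k=1$ he summed the series and proved that
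\begin{equation}\label{eq:CG}
\tilde F(\tfrac12,1)=\frac{\rme^2-5}{4\pi},
\end{equation}
the constant which Conrey and Ghosh \cite{CG} had found for Hardy's function on the Riemann hypothesis. For $k=2$ he left the answers as ${}_3F_3$ series.

Later work has enlarged the range of the exponents. Assiotis, Keating and Warren \cite{AKW} proved that the limit exists for real $k$ and $h\geq0$. For integer $k$ and general $h$, infinite series were given by Assiotis, Bedert, Gunes and Soor \cite{ABGS} and by Forrester \cite{For}, who also treated finite $N$ and the circular $\beta$-ensemble. For real $k$, Bothner and Wei \cite{BW} expressed $\tilde F(h,k)$ through a Painlev\'e transcendent. Moments of higher derivatives are studied in \cite{KW,AGKW,Sna}, with explicit evaluations for even powers.

For $k\geq2$ and $h\notin\Z$, these representations do not show whether there is a formula like \eqref{eq:CG}, how many different constants occur, or even whether the moments are irrational. We address these questions for every positive integer $k$.

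\section{Main results}\label{sec:main}

We begin with the theorem that we shall improve. For a partition $\lambda$, let $h_\lambda$ be the product of its hook-lengths and let $[b]_\lambda=\prod_{(i,j)\in\lambda}(b+j-i)$. Put
\[
\mathcal C_N(p,k)=(-2)^p\sum_\lambda\frac{[k]_\lambda[-N]_\lambda}{[2k]_\lambda h_\lambda^2},
\]
where $\lambda$ runs over the partitions of $p$ with at most $k$ parts.

\begin{theorem}[Winn \cite{Winn}]\label{thm:winn}
For $k\in\N$ and $h\in\{\frac12,\frac32,\ldots,k-\frac12\}$,
\begin{multline*}
\tilde F_N(h,k)=\frac{2(-1)^{h+1/2}}{2^{2h}\pi}\tilde F_N(0,k)
\Biggl\{\sum_{p=1}^{2h}\sum_{\ell=1}^p\binom{2h}{p-\ell}\frac{(-1)^\ell}{\ell}(-N)^{2h-p}p!\,\mathcal C_N(p,k)\\
+\sum_{p=2h+1}^{kN}\frac{(2h)!(p-2h-1)!}{N^{p-2h}}\mathcal C_N(p,k)\Biggr\}.
\end{multline*}
\end{theorem}

Of the order of $N^k$ partitions contribute here. We replace them by $k$ integrals of a power of a single classical function. In terms of the Laguerre polynomials $L_n$ and the modified Bessel function $I_0$, define
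\begin{equation}
\omega_{k,j}(N)=\int_0^\infty\rme^{-t}t^jL_{N+k}\Bigl(-\frac{2t}{N}\Bigr)^k\rmd t,\qquad
\omega_{k,j}=\int_0^\infty\rme^{-t}t^jI_0\bigl(\sqrt{8t}\bigr)^k\,\rmd t.
\end{equation}
We also allow derivatives of any order. For $\vec n=(n_1,\ldots,n_{2k})\in\N_0^{2k}$, write $|\vec n|=n_1+\cdots+n_{2k}$ and
\begin{equation}
S_N(\vec n)=\E\Bigl[\sgn\bigl(V(0)V'(0)\bigr)\prod_{r=1}^{2k}V^{(n_r)}(0)\Bigr].
\end{equation}
If an odd number $2h$ of the $n_r$ equal $1$ and the others equal $0$, then $S_N(\vec n)$ is the moment $\tilde F_N(h,k)$ of theorem \ref{thm:winn}.

\begin{theorem}\label{thm:finite}
Let $k\in\N$ and $\vec n\in\N_0^{2k}$, with $|\vec n|$ odd. There are polynomials $R,R_0,\ldots,R_{k-1}$ with rational coefficients, depending only on $\vec n$, such that for every $N\geq1$,
\begin{equation}\label{eq:finite}
\frac{\pi S_N(\vec n)}{N^{k^2+|\vec n|}}=R\Bigl(\frac1N\Bigr)+\sum_{j=0}^{k-1}R_j\Bigl(\frac1N\Bigr)\,\omega_{k,j}(N).
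\end{equation}
As $N\to\infty$ this tends to $R(0)+\sum_{j=0}^{k-1}R_j(0)\,\omega_{k,j}$.
\end{theorem}

The polynomials are given by a finite product of explicit matrices of size $k+1$: see \eqref{eq:ell}--\eqref{eq:row}. For $k=2$ the analogues of \eqref{eq:CG} are
\begin{align}
\tilde F(\tfrac12,2)&=\frac{\rme^4\bigl(36I_1(4)-31I_0(4)\bigr)-29}{960\pi},\label{eq:k2a}\\
\tilde F(\tfrac32,2)&=\frac{\rme^4\bigl(483I_0(4)-558I_1(4)\bigr)-443}{241920\pi}.\label{eq:k2b}
\end{align}

Our second theorem shows that no further algebraic reduction exists, even if different values of $k$ are combined. It covers all rational $h$.

\begin{theorem}\label{thm:indep}
The following numbers, taken together for all $k\in\N$, are algebraically independent over $\Q$:
\begin{enumerate}
\item[(i)] $\pi\tilde F(h,k)$, for $h=\frac12,\frac32,\ldots,k-\frac12$;
\item[(ii)] $\tilde F(h,k)$, for $h\in\Q$ with $2h\notin\Z$ and $0<2h<k+1$.
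\end{enumerate}
For the remaining rational $h\in(-\frac12,k+\frac12)$ the following holds. If $h\in\Z$ then $\tilde F(h,k)$ is rational. If $2h\notin\Z$ then $\tilde F(h,k)$ is a non-zero linear combination, with algebraic coefficients, of the $k+1$ numbers $\tilde F(h',k)$ in (ii) for which $2h'-2h\in\Z$.
\end{theorem}

The rationality for integer $h$ is known \cite{Deh}, and is included for completeness. We note three consequences of the theorem.

First, the number $k$ of integrals in \eqref{eq:finite} is optimal. Indeed, a polynomial relation over $\Q$ between $1/N$ and the quantities $\pi\tilde F_N(h,k)/N^{k^2+2h}$ of theorem \ref{thm:winn}, valid for infinitely many $N$, could be divided by a power of $1/N$ so as to remain non-trivial as $N\to\infty$. Hence, for fixed $k$, these $k$ sequences cannot be written as polynomials over $\Q(N)$ in fewer than $k$ sequences.

Second, $\tilde F(h,k)$ is transcendental for every admissible rational $h$ with $2h\notin\Z$. The moments with half-integer $h$ have transcendental ratios, so among all of them, over all $k$, at most one is algebraic. We cannot exclude this exception. To do so would in particular prove that $(\rme^2-5)/\pi$ is transcendental, which as far as we know is open.

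Third, there is a natural statistic for which the factor $\pi$ disappears. The total variation of $V^{2k}$ over a period is twice the sum of its $N$ maxima, so the expected sum of these maxima is $2\pi k\tilde F_N(\frac12,k)$. The leading coefficients of the even moments of $V$ at its extrema, of which the first is $(\rme^2-5)/2$, are therefore algebraically independent.

Several ingredients come from earlier work. The Fourier transform in $V'/V$, and its evaluation as a Laguerre determinant, are due to Winn \cite{Winn}; the limiting Bessel determinant appears in \cite{CRS}. Keating and Wei \cite{KW} reduced even moments of higher derivatives to derivatives of that determinant, and lemma \ref{lem:J} uses a differential system of Forrester and Wei \cite{FW}. Recurrences like \eqref{eq:rec} are familiar from the theory of Bessel moments \cite{BS}, and Fourier transforms of symmetric powers of the Bessel equation are studied in \cite{FSY}. The route to algebraic independence through differential Galois groups follows \cite{BBH,KatzE}.

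In section \ref{sec:rep} we express the moments as Mellin transforms of determinants, and in section \ref{sec:red} we reduce these transforms and prove theorem \ref{thm:finite}. Section \ref{sec:E} shows that the basic integrals are algebraically independent. In section \ref{sec:indep} we invert the reduction, by a symmetry which leads to a Pad\'e problem for the exponential function, and prove theorem \ref{thm:indep}. Section \ref{sec:eval} contains the evaluations for $k=1$ and $k=2$.

\section{An integral representation}\label{sec:rep}

\subsection{Notation and a determinant formula}

Fix $k\in\N$. We write $\epsilon=1/N$, $\partial=\rmd/\rmd t$ and $\vartheta=t\partial$, and put
\begin{equation}\label{eq:f}
f(t)=L_{N+k}(-2\epsilon t)=\sum_{p\geq0}\binom{N+k}{p}\frac{(2\epsilon t)^p}{p!}.
\end{equation}
The case $N=\infty$ will mean $\epsilon=0$ and $f(t)=I_0(\sqrt{8t})=\sum_p(2t)^p/p!^2$. For finite $N$ let
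\[
X=\frac2N\frac{V'(0)}{V(0)}=-\frac1N\sum_{n=1}^N\cot\frac{\theta_n}2.
\]

\begin{proposition}\label{prop:det}
Let $\vec n\in\N_0^{2k}$. For $N\in\N$ and $t\geq0$,
\begin{equation}\label{eq:fourier}
\frac1{N^{k^2+|\vec n|}}\E\Bigl[\rme^{\rmi tX}\prod_{r=1}^{2k}V^{(n_r)}(0)\Bigr]=\rmi^{|\vec n|}\rme^{-t}W_{\vec n}(t),
\end{equation}
where $W_{\vec n}$ is a homogeneous polynomial of degree $k$ in $f',f'',\ldots$, whose coefficients lie in $\Q[\epsilon]$ and depend only on $\vec n$. For $\vec n=\vec 0$ it is
\begin{equation}\label{eq:W}
W=(-1)^{k(k-1)/2}\,2^{-k^2}\det\bigl(f^{(i+j+1)}\bigr)_{i,j=0}^{k-1}.
\end{equation}
\end{proposition}

\begin{proof}
Put $y=w/(1-w)$. For real $\phi_1,\ldots,\phi_{2k}$ with sum $\Phi$, let
\[
\varphi(w)=\rme^{-2ty/N}\prod_{r=1}^{2k}(1-w\rme^{-\rmi\phi_r})=\sum_m\varphi_mw^m,\qquad
\frac1{\varphi(w)}=\sum_m\psi_mw^m.
\]
At $w=\rme^{\rmi\theta}$ we have $1+2y=\rmi\cot(\theta/2)$, so \eqref{eq:V} gives
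\[
\rme^{\rmi tX}\prod_rV(\phi_r)=(-1)^{kN}\rme^{-t+\rmi N\Phi/2}\prod_{n=1}^N\rme^{-\rmi k\theta_n}\varphi(\rme^{\rmi\theta_n}).
\]
The function $\varphi$ is bounded and analytic in the unit disc, so its Fourier coefficients on the circle are the $\varphi_m$, with $\varphi_m=0$ for $m<0$. By Heine's identity, the expectation of the product over $n$ is $\det(\varphi_{k+i-j})_{N\times N}$. Since $\varphi_0=1$, the two Jacobi--Trudi formul\ae\ for a rectangular partition \cite[\S I.3]{Mac} show that this equals $(-1)^{kN}\det(\psi_{N+i-j})_{k\times k}$. Hence
\begin{equation}\label{eq:toeplitz}
\E\Bigl[\rme^{\rmi tX}\prod_rV(\phi_r)\Bigr]=\rme^{-t+\rmi N\Phi/2}\det(\psi_{N+i-j})_{i,j=0}^{k-1}.
\end{equation}

For a power series $P(y)$, let $\Lambda(P)$ be the coefficient of $w^{N+k}$ in $(1-w)^{-1}P(y)\rme^{2ty/N}$. The generating function of the Laguerre polynomials gives $\Lambda(1)=f$, and so $\Lambda(P)=P(N\partial/2)f$. Let $\Pi(y)=\prod_r\bigl(1+(1-\rme^{-\rmi\phi_r})y\bigr)^{-1}$. Then $1/\varphi=(1-w)^{-2k}\Pi(y)\rme^{2ty/N}$. After reversing the order of the rows in \eqref{eq:toeplitz}, the $(i,j)$ entry is
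\[
\psi_{N+k-1-i-j}=\Lambda\bigl(y\,\Pi(y)\cdot y^i(1+y)^{k-1-i}\cdot y^j(1+y)^{k-1-j}\bigr).
\]
Unitriangular row and column operations remove the powers of $1+y$. With $\beta_r=\rmi N\phi_r$, the right-hand side of \eqref{eq:toeplitz} therefore equals
\[
(-1)^{k(k-1)/2}\Bigl(\frac N2\Bigr)^{k^2}\rme^{-t+\sum_r\beta_r/2}
\det\biggl(\partial^{i+j+1}\prod_r\Bigl(1+\frac{1-\rme^{-\epsilon\beta_r}}{2\epsilon}\,\partial\Bigr)^{-1}f\biggr)_{i,j=0}^{k-1}.
\]
The series $(1-\rme^{-\epsilon\beta})/(2\epsilon)$ in $\beta$ has coefficients in $\Q[\epsilon]$ and no constant term. Differentiating $n_r$ times in each $\phi_r$ at zero proves the proposition.
\end{proof}

The same differential polynomials define $W_{\vec n}$ and $W$ when $N=\infty$.

\subsection{Mellin transforms}

Suppose that $t^mF(t)$ is entire for some $m\in\N_0$, and that $F$ and its derivative are $\Ord(\rme^{c\sqrt t})$ as $t\to+\infty$. The integral
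\[
\hat F(s)=\int_0^\infty\rme^{-t}t^{-s-1}F(t)\,\rmd t
\]
converges in a left half-plane. Expanding the integrand at $t=0$ shows that it continues meromorphically, with at most simple poles at the integers. The residue at $s=n$ is minus the coefficient of $t^n$ in $\rme^{-t}F(t)$. With $\nabla=\vartheta-t$, we have
\begin{equation}\label{eq:rules}
\widehat{tF}(s)=\hat F(s-1),\qquad\widehat{\nabla F}(s)=s\hat F(s),
\end{equation}
the second by integration by parts.

\begin{proposition}\label{prop:mellin}
Let $N\in\N$. If $|\vec n|$ is odd, then $\hat W_{\vec n}$ is regular at $0$ and
\begin{equation}\label{eq:S}
\frac{\pi S_N(\vec n)}{N^{k^2+|\vec n|}}=2(-1)^{(|\vec n|-1)/2}\,\hat W_{\vec n}(0).
\end{equation}
For $-1<s<2k+1$,
\begin{equation}\label{eq:F}
\frac{\tilde F_N(s/2,k)}{N^{k^2+s}}=\frac{2^{-s}\,\hat W(s)}{\Gamma(-s)\cos(\pi s/2)}
=-\frac{2^{1-s}}\pi\sin\Bigl(\frac{\pi s}2\Bigr)\Gamma(s+1)\hat W(s),
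\end{equation}
where all singularities are removable. In particular, $\hat W$ is regular at $s=1,3,\ldots,2k-1$.
\end{proposition}

\begin{proof}
The left-hand side of \eqref{eq:fourier} is real at $t=0$, so $W_{\vec n}(0)=0$ when $|\vec n|$ is odd. We have $\sgn x=\frac2\pi\int_0^\infty\sin(tx)\,\rmd t/t$, and the truncations of this integral are uniformly bounded. Thus \eqref{eq:S} follows from the imaginary part of \eqref{eq:fourier} by dominated convergence.

The distribution of $X$, weighted by $V(0)^{2k}$, has the integrable Fourier transform $N^{k^2}\rme^{-|t|}W(|t|)$, and so has a bounded density. For $s\geq0$ we also have $V(0)^{2k}|X|^s\ll\sum_n|\sin(\theta_n/2)|^{2k-s}$. Hence $\E[V(0)^{2k}|X|^s]$ is analytic for $-1<\operatorname{Re}s<2k+1$. For $-1<s<0$,
\[
\int_0^\infty t^{-s-1}\cos(tx)\,\rmd t=\Gamma(-s)\cos(\pi s/2)\,|x|^s,
\]
with truncations that are $\Ord_s(|x|^s)$. This gives \eqref{eq:F} for such $s$, and analytic continuation gives the rest.
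\end{proof}

\section{Reduction of the integrals}\label{sec:red}

\subsection{A recurrence}

In this subsection $N=\infty$ is allowed. From the series for $f$,
\begin{equation}\label{eq:ode}
\vartheta^2f=2t\bigl((1+k\epsilon)f-\epsilon\vartheta f\bigr).
\end{equation}
Let $\vec g$ be the column vector with entries
\[
g_i=f^{k-i}(\vartheta f)^i,\qquad i=0,\ldots,k.
\]
Let $A$, $B$ and $D$ be the matrices, indexed by $0,\ldots,k$, with
\[
A_{i,i+1}=k-i,\qquad B_{i,i-1}=i,\qquad D_{i,i}=i
\]
and all other entries zero. By \eqref{eq:ode},
\begin{equation}\label{eq:gsys}
\vartheta\vec g=\bigl(A+2t(1+k\epsilon)B-2t\epsilon D\bigr)\vec g.
\end{equation}
Applying \eqref{eq:rules}, we obtain
\begin{equation}\label{eq:rec}
(A-s)\,\hat{\vec g}(s)=K\hat{\vec g}(s-1),\qquad K=1+2\epsilon D-2(1+k\epsilon)B.
\end{equation}
Since $A$ is nilpotent, $A-s$ is invertible for $s\neq0$.

By \eqref{eq:ode} and induction, every derivative of $f$ is a linear combination of $f$ and $\vartheta f$ over $\Z[\epsilon,t^{-1}]$. So there is a finite expansion
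\[
W_{\vec n}=\sum_{m\geq0}t^{-m}\vec q_m\vec g,
\]
with row vectors $\vec q_m$ over $\Q[\epsilon]$ that depend only on $\vec n$. Writing $M(s)=(A-s)^{-1}K$, we get
\begin{equation}\label{eq:ell}
\hat W_{\vec n}(s)=\boldsymbol\ell(s)\,\hat{\vec g}(s),\qquad
\boldsymbol\ell(s)=\sum_{m\geq0}\vec q_mM(s+m)\cdots M(s+1).
\end{equation}
The entries $\ell_0,\ldots,\ell_k$ of $\boldsymbol\ell$ are polynomials in $\epsilon$, whose coefficients are elements of $\Q(s)$ regular at $s=0$.

\subsection{The finite $N$ case}

\begin{proof}[Proof of \eqref{eq:finite}]
Since $\vec g(0)=\vec e_0=(1,0,\ldots,0)^{\mathrm T}$, we have
\[
\hat{\vec g}(s)=-\vec e_0/s+\boldsymbol\eta+\Ord(s)
\]
for some vector $\boldsymbol\eta$. The constant term of \eqref{eq:rec} at $s=0$ reads $A\boldsymbol\eta+\vec e_0=K\hat{\vec g}(-1)$. This determines $\eta_1,\ldots,\eta_k$, but not $\eta_0$. However, $\hat W_{\vec n}$ is regular at $0$ by proposition \ref{prop:mellin}. This forces $\ell_0(0)=0$, so $\eta_0$ drops out of \eqref{eq:ell}, and
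\begin{equation}\label{eq:value}
\hat W_{\vec n}(0)=-\ell_0'(0)-\frac{\ell_1(0)}k+\sum_{i=0}^{k-1}\frac{\ell_{i+1}(0)}{k-i}\bigl(K\hat{\vec g}(-1)\bigr)_i.
\end{equation}
As $K$ is lower triangular, only $\hat g_0(-1),\ldots,\hat g_{k-1}(-1)$ occur here. For $i<k$, row $i$ of \eqref{eq:rec} is
\begin{equation}\label{eq:row}
(k-i)\hat g_{i+1}(s)=s\hat g_i(s)+(1+2i\epsilon)\hat g_i(s-1)-2i(1+k\epsilon)\hat g_{i-1}(s-1).
\end{equation}
By induction, $\hat g_i(s)$ is a linear combination of $\hat g_0(s),\ldots,\hat g_0(s-i)$ over $\Q[\epsilon,s]$. Finally, $\hat g_0(-1-j)=\omega_{k,j}(N)$. Substituting into \eqref{eq:value} and \eqref{eq:S} proves \eqref{eq:finite}.
\end{proof}

\subsection{The $N\to\infty$ limit}\label{sec:limit}

The coefficient of $t^p$ in \eqref{eq:f} lies between $0$ and $(2k+2)^p/p!^2$, and tends to $2^p/p!^2$. By dominated convergence $\omega_{k,j}(N)\to\omega_{k,j}$, which completes the proof of theorem \ref{thm:finite}.

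In the same way, $\hat{\vec g}(s)$ converges to its value for $N=\infty$, locally uniformly in $\operatorname{Re}s<0$. By \eqref{eq:rec} and \eqref{eq:ell}, $\hat W(s)$ then converges locally uniformly in $\C\smallsetminus\Z$. Cauchy's formula extends the convergence of the right-hand side of \eqref{eq:F} to the integers $0,\ldots,2k$. Hence \eqref{eq:F} holds for $N=\infty$, with $\tilde F(s/2,k)$ on the left, and $\hat W$ is still regular at $1,3,\ldots,2k-1$. We also have, by \cite{KS},
\begin{equation}\label{eq:W0}
W(0)=\tilde F(0,k)=\prod_{j=1}^k\frac{\Gamma(j)}{\Gamma(k+j)}\neq0.
\end{equation}

\section{Some $E$-functions and their Galois groups}\label{sec:E}

In this section and the next $N=\infty$, so that $\vartheta\vec g=(A+2tB)\vec g$. For $k\in\N$ and rational $a\in(0,1]$, put
\[
d=d(k,a)=\begin{cases}k+1,&a<1,\\ k,&a=1.\end{cases}
\]
Our aim here is the following result.

\begin{proposition}\label{prop:values}
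The numbers $\hat g_i(-a)/\Gamma(a)$ with $0\leq i<d(k,a)$, taken together for all pairs $(k,a)$, are algebraically independent over $\Q$.
\end{proposition}

\subsection{The differential systems}

We have $g_i(t)=\sum_p\gamma_{i,p}(2t)^p/p!^2$, where
\[
\gamma_{i,p}=\sum_{p_1+\cdots+p_k=p}p_1\cdots p_i\binom{p}{p_1,\ldots,p_k}^2.
\]
Define
\begin{equation}\label{eq:E}
E_i(z)=\sum_{p\geq0}\frac{(a)_p\,\gamma_{i,p}}{p!}\,\frac{z^p}{p!},\qquad\text{so that}\qquad
E_i(2)=\frac{\hat g_i(-a)}{\Gamma(a)}.
\end{equation}
We also write $\vartheta$ for $z\,\rmd/\rmd z$. Comparing Taylor coefficients in \eqref{eq:gsys} shows that $(\vartheta-A)\vec E=zB(\vartheta+a)\vec E$. Thus $\vec E$ solves
\begin{equation}\label{eq:Esys}
\vartheta\vec Y=(1-zB)^{-1}(A+azB)\,\vec Y.
\end{equation}
The matrix on the right is a polynomial in $z$, because $B$ is nilpotent. The substitution $Y_i=z^i\tilde Y_i$ turns \eqref{eq:Esys} into
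\begin{equation}\label{eq:inf}
\vartheta\tilde{\vec Y}=(zC+Q_a)\tilde{\vec Y},\qquad C=(1-B)^{-1}A,\qquad Q_a=a(1-B)^{-1}B-D.
\end{equation}

For $a<1$, let $\cS(k,a)$ be the system \eqref{eq:Esys}. For $a=1$ we pass to a subsystem. The last row $\boldsymbol\kappa=(0,\ldots,0,-k,1)$ of $1-B$ satisfies $\boldsymbol\kappa C=0$ and $\boldsymbol\kappa Q_1=-k\boldsymbol\kappa$. Hence $Y_k-kzY_{k-1}$ is constant for every solution. For $\vec E$ the constant is zero, as we see at $z=0$. Let $\cS(k,1)$ be the system for $Y_0,\ldots,Y_{k-1}$ obtained by setting $Y_k=kzY_{k-1}$. It corresponds to the restriction of \eqref{eq:inf} to $\ker\boldsymbol\kappa$.

In both cases $\cS(k,a)$ has rank $d$ and the solution $(E_0,\ldots,E_{d-1})^{\mathrm T}$. Its matrix is a polynomial in $z$, whose value at $0$ is nilpotent with a single Jordan block.

\begin{lemma}\label{lem:lin}
The functions $g_0,\ldots,g_k$ are linearly independent over $\C(t)$, and $E_0,\ldots,E_{d-1}$ are linearly independent over $\C(z)$.
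\end{lemma}

\begin{proof}
The function $\vartheta f/f$ has infinitely many poles, so it is transcendental over $\C(t)$. This proves the first statement.

Let $\cL$ be the termwise Laplace transform, $t^{b-1}\mapsto\Gamma(b)w^{-b}$. Then $\cL(t^{a-1}g_i)=\Gamma(a)w^{-a}E_i(2/w)$. A linear relation between $E_0,\ldots,E_{d-1}$ would give
\[
\sum_{m=0}^rw^m\cL(t^{a-1}\vec v_m\vec g)=0,
\]
with constant row vectors $\vec v_m$ and $\vec v_r\neq0$. If $a=1$, the last entry of each $\vec v_m$ is zero. For $a<1$ we have $w^m\cL F=\cL(\partial^mF)$, and for $a=1$ this holds after discarding the non-negative powers of $w$. In either case $\sum_m\partial^m(t^{a-1}\vec v_m\vec g)=0$. Now
\[
\partial(t^b\vec v\vec g)=t^{b-1}\vec v(A+b)\vec g+2t^b\vec vB\vec g.
\]
By the first statement, the row vector multiplying $\vec g$ in our relation vanishes identically. Its coefficient of $t^{a-1-r}$ gives
\[
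\vec v_r(A+a-1)(A+a-2)\cdots(A+a-r)=0.
\]
All the factors are invertible, except for the first when $a=1$. That factor is $A$, which is injective on row vectors with last entry zero. So $\vec v_r=0$, a contradiction.
\end{proof}

\subsection{The Galois groups}

We use differential Galois theory over $\C(z)$, as developed in \cite{PS}.

\begin{lemma}\label{lem:irr}
Let $G$ be the Galois group of $\vartheta\vec Y=\cA(z)\vec Y$, where $\cA$ is a polynomial matrix and $\cA(0)$ is nilpotent. Then $G$ is connected, and its Lie algebra contains an element conjugate to $\cA(0)$.

Suppose also that $\cA(0)$ has a single Jordan block, and that some solution $\vec Y_0$, holomorphic at $0$, has entries linearly independent over $\C(z)$. Then $G$ acts irreducibly on the space of solutions.
\end{lemma}

\begin{proof}
There is a fundamental matrix $H(z)z^{\cA(0)}$ with $H$ entire and $H(0)=1$. The monodromy $\mu=\exp(2\pi\rmi\cA(0))$ belongs to $G$. It is unipotent, so it lies in the identity component $G^0$, and its logarithm lies in the Lie algebra. An element of the Picard--Vessiot field fixed by $G^0$ is algebraic over $\C(z)$. Being fixed by $\mu$, it is single-valued, and hence rational. So $G=G^0$.

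Under the further hypotheses the fixed space of $\mu$ is $\C\vec Y_0$, so every non-zero $G$-stable subspace contains $\vec Y_0$. Suppose that such a subspace is proper. The row vectors over the Picard--Vessiot field which annihilate it form a non-zero $G$-stable space. The reduced echelon basis of this space is fixed by $G$, so it has entries in $\C(z)$. This contradicts the hypothesis on $\vec Y_0$.
\end{proof}

By lemma \ref{lem:lin}, both parts apply to each $\cS(k,a)$, and to the system satisfied by $\vec g$. We need two further known results.

\begin{enumerate}
\item[(A)] If a semisimple Lie subalgebra of $\mathfrak{sl}_d(\C)$, $d\geq2$, contains a nilpotent element with a single Jordan block, then it is $\mathfrak{sl}_d$, $\mathfrak{sp}_d$, $\mathfrak{so}_d$, an irreducible $\mathfrak{sl}_2$, or $\mathfrak g_2$ with $d=7$ \cite[theorem 11.6]{KatzG}. In particular, it is $\mathfrak{sl}_d$ or it preserves a non-degenerate bilinear form.
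\item[(B)] For constant matrices $C$ and $Q$, the system $\vartheta\vec Y=(zC+Q)\vec Y$ has a basis of formal solutions at infinity with exponential parts $\exp(\lambda z+\text{lower powers of }z)$, where $\lambda$ runs over the eigenvalues of $C$ with multiplicity. The Lie algebra of the Galois group contains an element $\xi$, coming from the exponential torus, which multiplies each of these solutions by its $\lambda$. If $\lambda$ is simple, there is a formal solution $\rme^{\lambda z}z^\alpha(\vec v_0+\vec v_1z^{-1}+\cdots)$ with $\vec v_0\neq0$. See \cite[chapters 3 and 8]{PS}.
\end{enumerate}
For any solution of this last shape, substitution gives $C\vec v_0=\lambda\vec v_0$ and $(C-\lambda)\vec v_1=(\alpha-Q)\vec v_0$. So $\alpha$ is the derivative at $\delta=0$ of the eigenvalue of $C+\delta Q$ near $\lambda$. It is therefore unique, and linear in $Q$.

\begin{lemma}\label{lem:spec}
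The eigenvalues $\lambda$ belonging to $\cS(k,a)$ are $(k-2j)^2$ for $0\leq j<k/2$, each simple, together with $0$ with multiplicity $d-\lceil k/2\rceil$. If $d\geq2$, the largest and the smallest differ by $k^2$. If $d\geq3$, the eigenvalues are not symmetric about their mean. The exponent $\alpha$ belonging to $\lambda=k^2$ is $a+\alpha_k$, where $\alpha_k$ is independent of $a$.
\end{lemma}

\begin{proof}
The matrix $A+xB$ describes the action of $v\partial_u+xu\partial_v$ on forms of degree $k$ in $u,v$. Its eigenvalues are therefore $(k-2j)\sqrt x$ for $0\leq j\leq k$. As $\det(1-B)=1$,
\[
\det\bigl(x-C-\delta(1-B)^{-1}B\bigr)=\det\bigl(x-A-(x+\delta)B\bigr)=\prod_{j=0}^k\bigl(x-(k-2j)\sqrt{x+\delta}\bigr).
\]
Taking $\delta=0$ gives the eigenvalues of $C$. Restriction to $\ker\boldsymbol\kappa$ removes one zero eigenvalue, since $\boldsymbol\kappa C=0$.

If $d\geq2$ then $0$ does occur. If $d\geq3$, then either $0$ is a multiple eigenvalue while $k^2$ is simple, or $(k,a)=(3,1)$ and the eigenvalues are $9,1,0$. Neither case is symmetric. Finally, the root of $x=k\sqrt{x+\delta}$ near $k^2$ has derivative $1$ at $\delta=0$. This is the coefficient of $a$ in $\alpha$.
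\end{proof}

\begin{proposition}\label{prop:functions}
The functions $E_i(z)$ with $0\leq i<d(k,a)$, taken together for all pairs $(k,a)$, are algebraically independent over $\C(z)$.
\end{proposition}

\begin{proof}
Take finitely many distinct pairs $\nu=(k,a)$, and let $G$ be the Galois group of the direct sum of the systems $\cS(\nu)$. Let $\rho_\nu$ be its representation on the solution space $\cV_\nu$ of $\cS(\nu)$. By lemma \ref{lem:irr}, $G$ is connected and each $\rho_\nu$ is irreducible. So the Lie algebra $\mathfrak g$ of $G$ is reductive, and its centre acts by scalars on each $\cV_\nu$. Put $\mathfrak s=[\mathfrak g,\mathfrak g]$, and let $\xi\in\mathfrak g$ be given by (B) for the direct sum.

We claim that $\rho_\nu(\mathfrak s)=\mathfrak{sl}(\cV_\nu)$ when $d\geq2$. This image is the traceless part of $\rho_\nu(\mathfrak g)$, so it contains a nilpotent element with a single Jordan block. If the claim failed, then $d\geq3$ and, by (A), the image would preserve a non-degenerate bilinear form. The eigenvalues of $\rho_\nu(\xi)$ would then be symmetric about their mean, contrary to lemma \ref{lem:spec}.

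Thus exactly one simple ideal of $\mathfrak s$ acts non-trivially on each $\cV_\nu$ with $d\geq2$. We show that these ideals are distinct, following the Goursat--Kolchin--Ribet argument \cite[\S1.8]{KatzE}. Suppose that $\nu=(k,a)$ and $\nu'=(k',a')\neq\nu$ share an ideal. Then they have the same $d$, and on $\mathfrak s$ the representation $\rho_{\nu'}$ is isomorphic to $\rho_\nu$ or to its dual. By Schur's lemma, $\rho_{\nu'}\cong\chi\otimes\rho_\nu$ or $\rho_{\nu'}\cong\chi\otimes\rho_\nu^\vee$ for a character $\chi$ of $G$.

Comparing the differences of the extreme eigenvalues of $\xi$ gives $k=k'$. Since the ranks agree, $a$ and $a'$ are then distinct numbers in $(0,1)$, and $\xi$ has the same eigenvalues on both spaces. In the dual case these eigenvalues are symmetric, so $d=2$ and $\rho_\nu^\vee\cong(\det\rho_\nu)^{-1}\otimes\rho_\nu$. We may therefore assume that $\rho_{\nu'}\cong\chi\otimes\rho_\nu$.

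The trace of $zC+Q_a$ does not depend on $a$. So the two systems have the same Wronskian, and $\det\rho_\nu=\det\rho_{\nu'}$. Hence $\chi^d=1$, and $\chi=1$ because $G$ is connected. The two systems are thus related by an invertible matrix over $\C(z)$. This matrix carries the formal solution with exponential part $\rme^{k^2z}$ of one system to that of the other, and changes its exponent by an integer. By lemma \ref{lem:spec}, $a-a'\in\Z$, which is a contradiction.

It follows that $G$ contains $\prod_\nu\mathrm{SL}(\cV_\nu)$. The only pair with $d=1$ is $(1,1)$. There $E_0=\rme^z$ is transcendental, so if this pair is present then $G$ acts on its solution space by all of $\C^\times$. The orbit of the solution formed by all our functions $E_i$ is therefore $\prod_\nu(\cV_\nu\smallsetminus\{0\})$, which is dense in the solution space. A polynomial over $\C[z]$ that vanishes on this solution vanishes on its orbit, and hence on every solution. At any $z\neq0$ the solutions take all possible values, so the polynomial is zero.
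\end{proof}

\begin{proof}[Proof of proposition \ref{prop:values}]
A series $\sum_pc_pz^p/p!$ with $c_p\in\Q$, satisfying a linear differential equation over $\Q(z)$, is an $E$-function if $|c_p|$ and the common denominator of $c_0,\ldots,c_p$ grow at most exponentially. The series \eqref{eq:E} are $E$-functions. Indeed, $\gamma_{i,p}$ is an integer between $0$ and $(p+1)^kk^{2p}$, we have $0<(a)_p/p!\leq1$, and $q^{2p}(a)_p/p!$ is an integer when $q$ is the denominator of $a$.

The Siegel--Shidlovskii theorem \cite[chapter 3]{Shi} states the following. Suppose that finitely many $E$-functions are algebraically independent over $\C(z)$ and form a solution of a first-order linear system over $\Q(z)$. Then their values at any non-zero algebraic point which is not a pole of the system are algebraically independent over $\Q$. Our systems have no finite pole other than $0$. So the result follows from proposition \ref{prop:functions} on taking $z=2$.
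\end{proof}

\section{Algebraic independence of the moments}\label{sec:indep}

Proposition \ref{prop:values} does not yet prove theorem \ref{thm:indep}, because the linear forms expressing the moments in terms of the basic integrals might be dependent. We now show that the integrals can be recovered from the moments.

\subsection{A second basis}

Let $\cM$ be the $\Q[t,t^{-1}]$-module spanned by $g_0,\ldots,g_k$. It is stable under $\vartheta$ and contains $W$. With $e_j$ the $j$th elementary symmetric polynomial and $\Delta$ the Vandermonde determinant, define
\[
J_j(t)=\frac{(-1)^{k(k-1)/2}}{k!}\oint\!\cdots\!\oint e_j(\vec y)\,\Delta(\vec y)^2\prod_{i=1}^k\rme^{2ty_i+1/y_i}\frac{\rmd y_i}{2\pi\rmi},
\]
where each contour is the unit circle, and put $J_{-1}=J_{k+1}=0$. Since
\[
f^{(m+1)}(t)=2^{m+1}\oint y^m\rme^{2ty+1/y}\frac{\rmd y}{2\pi\rmi},
\]
Andr\'eief's identity and \eqref{eq:W} give $J_0=W$. The system in the next lemma is, up to normalisation, a case of \cite[proposition 3.2]{FW}. We include its short derivation.

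\begin{lemma}\label{lem:J}
For $0\leq j\leq k$,
\begin{equation}\label{eq:J}
\vartheta J_j=(k-j+1)J_{j-1}-j(2k+1-j)J_j+2(j+1)tJ_{j+1}.
\end{equation}
Moreover, $J_0,\ldots,J_k$ form a basis of $\cM$ over $\Q[t,t^{-1}]$.
\end{lemma}

\begin{proof}
Let $v_i=y_i^2\,\partial e_j/\partial y_i$. Counting monomials gives
\begin{gather*}
\sum_iv_i=e_1e_j-(j+1)e_{j+1},\qquad\sum_i\frac{v_i}{y_i^2}=(k-j+1)e_{j-1},\\
\sum_i\frac{\partial v_i}{\partial y_i}=2je_j,\qquad2\sum_{i<l}\frac{v_i-v_l}{y_i-y_l}=j(2k-j-1)e_j.
\end{gather*}
The integral of $\sum_i\partial_{y_i}\bigl(v_i\Delta^2\prod_l\rme^{2ty_l+1/y_l}\bigr)$ vanishes. Since $\vartheta$ inserts a factor $2te_1$ in the integrand of $J_j$, this is \eqref{eq:J}.

By \eqref{eq:J} and induction, each $J_j$ lies in $\cM$. So $\vec J=T\vec g$ for a matrix $T$ over $\Q[t,t^{-1}]$. If $\cA_J$ is the matrix of the system \eqref{eq:J}, the linear independence of the $g_i$ gives $\vartheta T=\cA_JT-T(A+2tB)$. Thus $T$ maps solutions of \eqref{eq:gsys} to solutions of \eqref{eq:J}. Its kernel on solutions is stable under the Galois group, and does not contain $\vec g$, by \eqref{eq:W0}. By lemma \ref{lem:irr} the kernel is zero, so $T$ maps a fundamental matrix to a fundamental matrix. The matrices of both systems have constant integer traces. Hence $\det T$ is a non-zero monomial, and $T$ is invertible over $\Q[t,t^{-1}]$.
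\end{proof}

We shall use the recurrence associated with \eqref{eq:J}:
\begin{equation}\label{eq:c}
\bigl(s+j(2k+1-j)\bigr)c_j(s)-(k-j+1)c_{j-1}(s)=2(j+1)c_{j+1}(s-1)-c_j(s-1),
\end{equation}
for $0\leq j\leq k$, with $c_{-1}=c_{k+1}=0$. Both sides are triangular. So $\vec c(s)$ always determines $\vec c(s-1)$, and $\vec c(s-1)$ determines $\vec c(s)$ if $s>0$ or $s\notin\Z$.

\subsection{Inverting the reduction}

\begin{proposition}\label{prop:odd}
Each $\hat g_i(-1)$ is a rational linear combination of
\[
1,\ \hat W(1),\ \hat W(3),\ \ldots,\ \hat W(2k-1).
\]
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{eq:span}
\cM=\nabla\cM+\Q W+\sum_{m=1}^k\Q\,t^{1-2m}W.
\end{equation}
Let $\lambda$ be a $\Q$-linear functional on $\cM$ vanishing on the right-hand side, and put $c_j(n)=\lambda(t^{-n}J_j)$ for $n\in\Z$. Since $\lambda(\nabla(t^{-n}J_j))=0$, these numbers satisfy \eqref{eq:c} with $s=n$. Also $c_0(n)=0$ for $n=0$ and for $n=1,3,\ldots,2k-1$. If we show that $\vec c(0)=0$, then $\vec c(n)=0$ for all $n$. By lemma \ref{lem:J} this gives $\lambda=0$, which proves \eqref{eq:span}.

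In terms of $P_n(u)=\sum_{j=0}^kc_j(n)u^j$, the recurrence \eqref{eq:c} is
\[
\bigl(n+2ku\partial_u-u^2\partial_u^2-ku+u^2\partial_u\bigr)P_n=(2\partial_u-1)P_{n-1}.
\]
Conjugation by $\rme^{u/2}$ reveals a parity symmetry: the two operators become $n+2ku\partial_u-u^2\partial_u^2+u^2/4$ and $2\partial_u$. So if $\rme^{-u/2}P_n(u)=\sum_{j\geq0}b_j(n)u^j$, and $b_{-1}=b_{-2}=0$, then
\begin{equation}\label{eq:b}
2(j+1)b_{j+1}(n-1)=\bigl(n+j(2k+1-j)\bigr)b_j(n)+\tfrac14b_{j-2}(n)
\end{equation}
for all $j\geq0$. We have $b_0(n)=c_0(n)$. Induction on $j$ in \eqref{eq:b} now shows that $b_j(n)=0$ whenever $n\geq0$ and $n+j$ is odd and at most $2k-1$.

Taking $n=0$, we see that the odd part of $\rme^{-u/2}P_0(u)$ is $\Ord(u^{2k+1})$. Since $c_0(0)=0$, we may write $P_0(u)=uP(u)$ with $\deg P<k$, and then
\[
P(u)+\rme^uP(-u)=\Ord(u^{2k}).
\]
The left-hand side is annihilated by $\partial_u^k(\partial_u-1)^k$, an operator of order $2k$, so it vanishes identically. As $\rme^u$ is not a rational function, $P=0$. This proves \eqref{eq:span}.

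We can therefore write $tg_i=\nabla F+r_0W+\sum_mr_mt^{1-2m}W$, with $F\in\cM$ and $r_0,\ldots,r_k\in\Q$. By \eqref{eq:rules},
\[
\hat g_i(s-1)=s\hat F(s)+r_0\hat W(s)+\sum_{m=1}^kr_m\hat W(s+2m-1).
\]
By \eqref{eq:W0}, $\hat W$ has a pole at $s=0$, while all the other terms are regular there (section \ref{sec:limit}). So $r_0=0$. The residue of $\hat F$ at $0$ is rational, and letting $s\to0$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:generic}
Let $a\in(0,1)$ be rational and let $s\in\Z-a$. Then $\hat W(s),\ldots,\hat W(s+k)$ span the same $\Q$-vector space as $\hat g_0(-a),\ldots,\hat g_k(-a)$.
\end{proposition}

\begin{proof}
The space $\{\hat F(s):F\in\cM\}$ depends only on $s$ modulo $\Z$. By \eqref{eq:rec} it is spanned by the $\hat g_i(-a)$, since $K$ is invertible and so is $A-s$ at non-integer $s$. By \eqref{eq:rules} and \eqref{eq:J}, the functions $c_j=\hat J_j$ satisfy \eqref{eq:c}. So lemma \ref{lem:J} shows that the same space is spanned by $\hat J_0(s),\ldots,\hat J_k(s)$. Solving \eqref{eq:c} for $c_{j+1}(s-1)$, we find by induction that $\hat J_j(s)$ is a rational combination of $\hat W(s),\ldots,\hat W(s+j)$.
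\end{proof}

\begin{proof}[Proof of theorem \ref{thm:indep}]
To the pair $(k,1)$ we attach the $k$ numbers in (i). By \eqref{eq:F} they are non-zero rational multiples of $\hat W(1),\hat W(3),\ldots,\hat W(2k-1)$. To a pair $(k,a)$ with $a<1$ we attach the $k+1$ numbers in (ii) with $2h=1-a,\ldots,k+1-a$. For any admissible $2h\in\Z-a$, \eqref{eq:F} gives
\begin{equation}\label{eq:alg}
\tilde F(h,k)=\frac{2^{-2h}\,\Gamma(a)}{\cos(\pi h)\,\Gamma(-2h)}\cdot\frac{\hat W(2h)}{\Gamma(a)},
\end{equation}
and the first factor is a non-zero algebraic number.

Every number in (i) and (ii) is attached to exactly one pair, and each pair receives $d(k,a)$ of them. By propositions \ref{prop:odd} and \ref{prop:generic}, the $d(k,a)$ numbers $\hat g_i(-a)/\Gamma(a)$ lie in the field generated over $\overline\Q$ by the numbers attached to $(k,a)$. Take any finite set of pairs. By proposition \ref{prop:values}, the field generated by all the attached numbers has transcendence degree equal to the number of its generators. The generators are therefore algebraically independent.

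Now let $h$ be any admissible rational with $2h\in\Z-a$, where $0<a<1$. The linear relation in the theorem follows from proposition \ref{prop:generic} and \eqref{eq:alg}. The space in that proposition has dimension $k+1$, so $\hat W(2h),\ldots,\hat W(2h+k)$ form a basis of it, and $\tilde F(h,k)\neq0$. Finally, if $h\in\Z$ then the residues of $\hat W(s)$ and $\Gamma(-s)$ at $s=2h$ are rational, and so is $\tilde F(h,k)$ by \eqref{eq:F}.
\end{proof}

\section{Evaluations for $k=1$ and $k=2$}\label{sec:eval}

For $k=1$ we have $W=g_1/(2t)$ and $\omega_{1,0}(N)=(1+2/N)^{N+1}$. By \eqref{eq:F}, $\pi\tilde F_N(\frac12,1)/N^2=-\frac12\hat g_1(2)$. Two steps of \eqref{eq:rec}, starting from the expansion at $s=0$ with $\eta_1=\omega_{1,0}(N)-1$, give
\begin{equation}
\tilde F_N(\tfrac12,1)=\frac{N^2}{4\pi}\biggl\{\Bigl(1+\frac2N\Bigr)^{N+2}-5-\frac{10}N-\frac4{N^2}\biggr\}.
\end{equation}
This agrees with the binomial sum in \cite[appendix A]{Winn}, and leads to \eqref{eq:CG}.

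For $k=2$ and $N=\infty$, put $x_0=\rme^4I_0(4)$ and $x_1=\rme^4I_1(4)$. Then $\omega_{2,0}=x_0$ and $\omega_{2,1}=5x_0+4x_1$ (appendix \ref{app:sums}). By hand it is quickest to use a scalar recurrence. Eliminating $J_1$ and $J_2$ from \eqref{eq:J} gives
\begin{equation}\label{eq:W2}
\vartheta(\vartheta+3)(\vartheta+4)W=4t(2\vartheta+5)W,\qquad W(0)=\tfrac1{12}.
\end{equation}
By \eqref{eq:rules}, the function $m(s)=12\hat W(s)$ satisfies
\[
s(s+3)(s+4)m(s)+3(s-1)(s+2)m(s-1)+(3s-4)m(s-2)+m(s-3)=0.
\]
Its residues at $0$ and $2$ are $-1$ and $1/30$. Take constant terms in the recurrence at $s=1,2,3$, and subtract half of the second equation from the third. This gives
\[
20m(1)=9+m(-1)-m(-2),\qquad126m(3)=m(1)+\tfrac12m(-1)-\tfrac43.
\]
In appendix \ref{app:sums} we find that
\begin{equation}\label{eq:mneg}
m(-1)=\tfrac14(13x_0-15x_1-7),\qquad m(-2)=\tfrac34(7x_1-6x_0).
\end{equation}
Hence
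\[
m(1)=\frac{31x_0-36x_1+29}{80},\qquad m(3)=\frac{483x_0-558x_1-443}{30240}.
\]
By \eqref{eq:F}, $\tilde F(\frac12,2)=-m(1)/(12\pi)$ and $\tilde F(\frac32,2)=m(3)/(8\pi)$, which proves \eqref{eq:k2a} and \eqref{eq:k2b}. The numerical values are approximately $0.008\,147$ and $0.000\,354\,4$, in agreement with those in \cite{Winn}.

\appendix
\section{Some sums}\label{app:sums}

Let $u_n=\binom{2n}n2^n/n!$, so that $I_0(\sqrt{8t})^2=\sum_nu_nt^n/n!$. The classical identities
\[
\sum_{n\geq0}\binom{2n}n\frac{x^n}{n!}=\rme^{2x}I_0(2x),\qquad
\sum_{n\geq0}\binom{2n}n\frac{x^n}{(n+1)!}=\rme^{2x}\bigl(I_0(2x)-I_1(2x)\bigr)
\]
give $\omega_{2,0}=\sum u_n=x_0$, $\omega_{2,1}=\sum(n+1)u_n=5x_0+4x_1$ and $\sum u_n/(n+1)=x_0-x_1$. We have $u_{n+1}=4(2n+1)u_n/(n+1)^2$. Summing this over $n\geq0$, first as it stands and then after division by $n+2$, we obtain by partial fractions
\[
\sum_{n\geq0}\frac{u_n}{(n+1)^2}=\frac{7x_0-8x_1+1}4,\qquad
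\sum_{n\geq0}\frac{u_n}{n+2}=\frac{4x_0-3x_1}{12}.
\]
By \eqref{eq:W2}, the coefficient of $t^p/p!$ in $12W$ is $3u_{p+2}/\bigl((p+3)^2(p+4)\bigr)$. Integrating term by term,
\begin{align*}
m(-1)&=3\sum_{n\geq2}u_n\Bigl(\frac1{(n+1)^2}-\frac1{n+1}+\frac1{n+2}\Bigr),\\
m(-2)&=3\sum_{n\geq2}u_n\Bigl(-\frac2{(n+1)^2}+\frac3{n+1}-\frac3{n+2}\Bigr).
\end{align*}
With $u_0=1$ and $u_1=4$, these reduce to \eqref{eq:mneg}.

\end{document}
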